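\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emin}{\varepsilon_{\mathit{min}}}
\newcommand{\amin}{a_{\mathit{min}}}
\newcommand{\bA}{\bar{A}}
\newcommand{\FunL}{\ensuremath{\mathtt{FunL}^*}}
\newcommand{\Lstar}{\ensuremath{\mathtt{L}^*}}

\title{Learning automata and transducers:\\ a short correctness proof}
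\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \FunL-algorithm of Colcombet, Petri\c{s}an and Stabile learns word
  automata valued in a category with a factorization system. Their main
  theorem says that it terminates with the minimal automaton whenever the
  state object of that automaton is noetherian. We give a short,
  self-contained proof of this theorem under the original hypotheses. In
  particular, the factorization system need not consist of epimorphisms and
  monomorphisms. One lemma, which builds a morphism between two automata
  agreeing on an observation table, accounts both for the effect of
  counterexamples and for the minimality of the output. Noetherianity is
  used only once.
\end{abstract}

\section{Introduction}

In active learning, one reconstructs an unknown automaton by questioning a
teacher. The model for such procedures is Angluin's
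\Lstar-algorithm~\cite{Angluin}, in which the learner may ask for the value
of the target language on a word, or submit a hypothesis automaton and
receive a counterexample if it is wrong. Colcombet, Petri\c{s}an and
Stabile~\cite{CPS} gave a categorical version, called \FunL, which covers
deterministic automata, automata weighted over a field and subsequential
transducers. It has since been applied to outputs in more general
monoids~\cite{Aristote} and to weights in number rings~\cite{AGPS}. This
paper is about the proof that it works.

\paragraph*{The \Lstar-algorithm}
The idea can be seen on the language $\{a^n\mid n\equiv 2 \bmod 3\}$. The
learner holds a set $Q$ of prefixes and a set $T$ of suffixes. The
\emph{row} of a word $u$ records for which $t\in T$ the word $ut$ is
accepted. Initially $Q=T=\{\eps\}$. The words $\eps$ and $a$ have the same
row, so the first hypothesis has one state, which is rejecting. Say the
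teacher answers $aa$, so that $Q$ becomes $\{\eps,a,aa\}$. The rows no
longer define an automaton, since $\eps$ and $a$ have equal rows while their
successors $a$ and $aa$ do not. The learner repairs this by adding $a$ to
$T$, and obtains the correct three-state cycle.

A repair was bound to be needed. Had the enlarged table defined an
automaton, sending each old row to itself would have been a morphism from
the old hypothesis to the new one. The two would then accept the same
language, whereas only the new one is right about $aa$. Morphisms also
explain why the output is minimal: a correct hypothesis has a morphism to
the minimal automaton and a morphism from it.

\paragraph*{Contributions}
We prove the main theorem of~\cite{CPS} (Theorem~\ref{thm:main}) by
obtaining all three of these morphisms from one statement,
Lemma~\ref{lem:compare}. Its proof uses only the existence and uniqueness of
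diagonal fill-ins. It replaces two separate arguments of
\cite[Appendix~B]{CPS}.
\begin{itemize}
\item For counterexamples, the original proof compares the tables at
  consecutive equivalence queries. It shows that if certain arrows between
  their factorizations are invertible, then two biautomata are isomorphic,
  and it concludes with a finiteness lemma for zigzags of quotients and
  subobjects. We only need a morphism between the hypotheses, and never ask
  whether it is invertible.
\item For minimality, the original proof passes to biautomata and shows that
  a noetherian object dividing a minimal one is isomorphic to it. We apply
  Lemma~\ref{lem:compare} in both directions, without any finiteness
  assumption.
\end{itemize}
What remains is to bound the number of repairs. Here we keep the idea
of~\cite{CPS}, reduced to one diagram.

\paragraph*{Related works}
The closest earlier work, besides~\cite{CPS}, is the CALF framework. Van
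Heerdt, Sammartino and Silva~\cite{CALF} obtain morphisms between a
hypothesis and its target as diagonal fill-ins. Van Heerdt, Kapp\'e, Rot,
Sammartino and Silva~\cite{Trees} prove abstractly that a counterexample
destroys closedness or consistency, and use this for termination.
Lemma~\ref{lem:counter} is the counterpart of their result, and the strategy
is theirs. Both papers, like that of Urbat and Schr\"oder~\cite{US}, assume
a \emph{proper} factorization system, one made of epimorphisms and
monomorphisms, so they do not give Theorem~\ref{thm:main} in its stated
generality. For instance, \cite{CALF} checks that a diagonal preserves
transitions by cancelling an epimorphism and a monomorphism.

The principle behind Lemma~\ref{lem:compare} is classical. It underlies the
W-method of conformance testing~\cite{Vasilevskii,Chow}, which has
categorical versions in~\cite{CALF,KR,KKMR}, and it is akin to the
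uniqueness of partial realizations of linear systems~\cite{Tether}. What we
add is a self-dual form valid for every factorization system, and the
observation that it does the work of both arguments above. We have not been
able to consult the recent paper of Aristote and Petri\c{s}an on tree
automata~\cite{AP}, and make no comparison with it.

\paragraph*{Structure of the paper}
Sections~\ref{sec:min} and~\ref{sec:alg} give the definitions, the algorithm
and the theorem. The proof is Section~\ref{sec:proof}, and
Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:bi} checks that
our description of the algorithm matches the original one, and
Appendix~\ref{app:opt} treats its optimized variant. No lemma of~\cite{CPS}
is assumed.

\section{Minimization}\label{sec:min}

\subsection{Languages and automata as functors}

Fix a finite alphabet $A$, a category $\C$ and two objects $X,Y$ of $\C$.
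Following~\cite{CP}, an \emph{automaton} $\Aut$ is a functor into $\C$ from
the free category on the graph with edges
$\mathsf{in}\to\mathsf{st}$, $\mathsf{st}\to\mathsf{out}$ and one loop on
$\mathsf{st}$ for each letter, sending $\mathsf{in}$ to $X$ and
$\mathsf{out}$ to $Y$. It thus consists of a \emph{state object} $S$ and
arrows
\[
  r_\eps\colon X\to S,\qquad \delta_a\colon S\to S\quad(a\in A),\qquad
  o_\eps\colon S\to Y .
\]
We write composition as juxtaposition, and define $r_w$ and $o_w$ for all
words $w$ by
\[
  r_{wa}=\delta_a r_w,\qquad o_{aw}=o_w\delta_a .
\]
The arrow $o_vr_u$ depends only on the word $uv$, and is denoted by
$\Aut(uv)$. A \emph{language} $\Lang$ is a family of arrows
$\Lang(w)\colon X\to Y$ indexed by $A^*$. The automaton \emph{accepts}
$\Lang$ if $\Aut(w)=\Lang(w)$ for all $w$.

A \emph{morphism} $\Aut\to\Aut'$ is an arrow $f\colon S\to S'$ with
$fr_\eps=r'_\eps$, $f\delta_a=\delta'_af$ and $o'_\eps f=o_\eps$. By
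induction, $fr_w=r'_w$ and $o'_wf=o_w$ for all $w$. Hence two automata
related by a morphism accept the same language.

\subsection{Minimization of automata}

We assume throughout that $\C$ has the copowers of $X$ and the powers of $Y$
indexed by subsets of $A^*$, and a \emph{factorization system} $(\E,\M)$.
That is, both classes contain the isomorphisms and are closed under
composition, every arrow factors as $me$ with $e\in\E$ and $m\in\M$, and
every commuting square $ye=mx$ with $e\in\E$ and $m\in\M$ has a unique
diagonal $d$ with $de=x$ and $md=y$. We use two standard
consequences~\cite[\S14]{AHS}. The arrows in $\E\cap\M$ are invertible, and
the following \emph{cancellation} rules hold:
\[
  gf\in\E\text{ and }f\in\E\ \Longrightarrow\ g\in\E,
  \qquad\qquad
  gf\in\M\text{ and }g\in\M\ \Longrightarrow\ f\in\M .
\]

Let $Q,T\subseteq A^*$. We say that a family $(e_q\colon X\to S)_{q\in Q}$
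is \emph{in $\E$} if the induced arrow $\coprod_QX\to S$ is, and that a
family $(m_t\colon S'\to Y)_{t\in T}$ is \emph{in $\M$} if the induced arrow
$S'\to\prod_TY$ is. For two such families, the diagonal property reads as
follows.
\begin{description}
\item[(Existence)] If arrows $x_q\colon X\to S'$ and $y_t\colon S\to Y$
  satisfy $y_te_q=m_tx_q$ for all $q\in Q$ and $t\in T$, then there is
  $d\colon S\to S'$ with $de_q=x_q$ and $m_td=y_t$.
\item[(Uniqueness)] An arrow $d\colon S\to S'$ is determined by the
  composites $de_q$ and $m_td$ together.
\end{description}

Now fix a language $\Lang$. Factorizing the arrow $\coprod_QX\to\prod_TY$
with entries $\Lang(qt)$ gives an object $F_{Q,T}$ and families
\[
  (e_q\colon X\to F_{Q,T})_{q\in Q}\text{ in }\E,\qquad
  (m_t\colon F_{Q,T}\to Y)_{t\in T}\text{ in }\M,\qquad
  m_te_q=\Lang(qt).
\]
We use the letters $e$ and $m$ for every pair $(Q,T)$; the types tell which
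pair is meant.

The initial automaton accepting $\Lang$ has state object $\coprod_{A^*}X$,
with the injections as its arrows $r_w$. The final one has state object
$\prod_{A^*}Y$, with the projections as its arrows $o_w$. The
\emph{minimal automaton} $\Min(\Lang)$ is defined by factorizing the
morphism between them~\cite{CP}. Since morphisms preserve the $r_w$ and the
$o_w$, its state object is $F_{A^*,A^*}$, and it has $r_w=e_w$ and
$o_w=m_w$ for all $w$.

\section{The basic \FunL{} algorithm}\label{sec:alg}

\subsection{Hypothesis automata}

The learner keeps a prefix-closed set $Q$ and a suffix-closed set $T$, both
containing $\eps$. Write $\bA=A\cup\{\eps\}$, so that $Q\bA=Q\cup QA$ and
$\bA T=T\cup AT$. For each $a\in\bA$, (Existence) gives an arrow
$\amin\colon F_{Q,\bA T}\to F_{Q\bA,T}$ such that
\begin{equation}\label{eq:amin}
  \amin\, e_q=e_{qa}\quad(q\in Q),\qquad\qquad
  m_t\,\amin=m_{at}\quad(t\in T),
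\end{equation}
because $m_{at}e_q=\Lang(qat)=m_te_{qa}$. These data depend only on the
values of $\Lang$ on $Q\bA T$, which the learner obtains by evaluation
queries. They form the \emph{minimal biautomaton} of~\cite{CPS}; see
Appendix~\ref{app:bi}.

\begin{definition}
  The pair $(Q,T)$ is \emph{automatable} if $\emin$ is invertible. Its
  \emph{hypothesis automaton} $\Hyp(Q,T)$ then has state object
  $F_{Q,\bA T}$, and
  \[
    r_\eps=e_\eps,\qquad \delta_a=\emin^{-1}\amin,\qquad
    o_\eps=m_\eps\,\emin .
  \]
\end{definition}

\subsection{The learning algorithm}

Given an automaton $\Aut$, the teacher either confirms that it accepts
$\Lang$, or returns a \emph{counterexample}, that is, a word $w$ with
$\Aut(w)\neq\Lang(w)$. The \FunL-algorithm is the following.

\begin{center}
  \begin{tabular}{|rl|}
    \hline
    \small 1 & $Q:=\{\eps\}$;\ \ $T:=\{\eps\}$\\
    \small 2 & \textbf{repeat}\\
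    \small 3 & \quad\textbf{while} $(Q,T)$ is not automatable \textbf{do}\\
    \small 4 & \qquad\textbf{if} $\emin\notin\E$ \textbf{then} $Q:=Q\cup QA$\\
    \small 5 & \qquad\textbf{if} $\emin\notin\M$ \textbf{then} $T:=T\cup AT$\\
    \small 6 & \quad submit $\Hyp(Q,T)$ to the teacher\\
    \small 7 & \quad\textbf{if} a counterexample $w$ is returned
               \textbf{then} add $w$ and its prefixes to $Q$\\
    \small 8 & \textbf{until} the teacher confirms\\
    \small 9 & \textbf{return} $\Hyp(Q,T)$\\
    \hline
  \end{tabular}
\end{center}

The sets $Q$ and $T$ only grow, and they remain prefix-closed and
suffix-closed respectively. We call an assignment carried out on line~4 or~5
a \emph{repair}. Since the arrows in $\E\cap\M$ are invertible, every pass
through the \textbf{while} loop makes a repair.

\begin{definition}
  An object $S$ is \emph{$(\E,\M)$-noetherian} if there is no infinite chain
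  $S_1\to S_2\to\cdots$ of non-invertible $\M$-arrows commuting with
  $\M$-arrows $S_n\to S$, and no infinite chain
  $S_1\leftarrow S_2\leftarrow\cdots$ of non-invertible $\E$-arrows
  commuting with $\E$-arrows $S\to S_n$.
\end{definition}

If invertible links are allowed in such a chain, then all but finitely many
links are invertible. Otherwise, absorbing the invertible links into their
neighbours would produce a forbidden chain.

\begin{theorem}[Colcombet, Petri\c{s}an and Stabile~\cite{CPS}]\label{thm:main}
  Let $\C$ have a factorization system $(\E,\M)$, the copowers of $X$ and
  the powers of $Y$. Let $\Lang$ be a language such that the state object of
  $\Min(\Lang)$ is $(\E,\M)$-noetherian. Then, whichever counterexamples the
  teacher chooses, the \FunL-algorithm terminates and returns $\Min(\Lang)$,
  up to isomorphism.
\end{theorem}

We show that a run makes finitely many repairs
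(Proposition~\ref{prop:repairs}), that every counterexample forces a repair
(Lemma~\ref{lem:counter}), and that hypotheses are minimal
(Lemma~\ref{lem:minimal}).

\section{Termination and correctness of the \FunL-algorithm}\label{sec:proof}

\subsection{Repairs}

For $Q\subseteq Q'$ and $T\subseteq T'$, (Existence) gives a
\emph{canonical arrow} $k\colon F_{Q,T'}\to F_{Q',T}$ with $ke_q=e_q$ for
$q\in Q$ and $m_tk=m_t$ for $t\in T$. By (Uniqueness), $\emin$ is canonical,
and so is any composite of canonical arrows. By cancellation, $k\in\E$ when
$Q=Q'$, and $k\in\M$ when $T=T'$.

\begin{proposition}\label{prop:repairs}
  If $F_{A^*,A^*}$ is $(\E,\M)$-noetherian, a run makes finitely many
  repairs.
\end{proposition}

\begin{proof}
  For $Q\subseteq Q'$ and $T\subseteq T'$, we have a commuting diagram of
  canonical arrows, with $\twoheadrightarrow$ in $\E$ and $\rightarrowtail$
  in $\M$:
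  \[
    \begin{tikzcd}
      F_{Q,A^*}\ar[r,two heads]\ar[d,tail,"c"'] &
      F_{Q,T'}\ar[r,tail]\ar[d,"k"] &
      F_{A^*,T'}\ar[d,two heads,"c'"]\\
      F_{Q',A^*}\ar[r,two heads] & F_{Q',T}\ar[r,tail] & F_{A^*,T}.
    \end{tikzcd}
  \]
  By cancellation, $k\in\E$ if $c$ is invertible, and $k\in\M$ if $c'$ is
  invertible. Take $Q'=Q\bA$ and $T'=\bA T$, so that $k=\emin$. Then $c$ is
  non-invertible at each repair on line~4, and $c'$ is non-invertible at
  each repair on line~5.

  As $Q$ grows during the run, the objects $F_{Q,A^*}$ form a chain of
  $\M$-subobjects of $F_{A^*,A^*}$. As $T$ grows, the objects $F_{A^*,T}$
  form a chain of $\E$-quotients of it. Each repair contributes a
  non-invertible link to one of these two chains, and there are only
  finitely many such links.
\end{proof}

Since $c'$ does not depend on $Q$, it does not matter whether $\emin$ is
recomputed between lines~4 and~5.

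\subsection{Counterexamples and minimality}

\begin{definition}
  Let $Q$ and $T$ contain $\eps$. An automaton is \emph{$Q$-reachable} if
  both $(r_u)_{u\in Q}$ and $(r_u)_{u\in Q\bA}$ are in $\E$. It is
  \emph{$T$-observable} if both $(o_v)_{v\in T}$ and $(o_v)_{v\in\bA T}$ are
  in $\M$.
\end{definition}

By construction, a minimal automaton is $A^*$-reachable and
$A^*$-observable.

\begin{lemma}\label{lem:hyp}
  If $(Q,T)$ is automatable, then $\Hyp(Q,T)$ is $Q$-reachable and
  $T$-observable, and it agrees with $\Lang$ on $Q\bA T$.
\end{lemma}

\begin{proof}
  Identify $F_{Q\bA,T}$ with $F_{Q,\bA T}$ along $\emin$. For $a=\eps$,
  \eqref{eq:amin} says that the two meanings of $e_q$ coincide, as do those
  of $m_t$. For $a\in A$, it says that $\delta_ae_q=e_{qa}$ and
  $m_t\delta_a=m_{at}$. Every nonempty word of $Q\bA$ has the form $qa$ with
  $q\in Q$ and $a\in A$, because $Q$ is prefix-closed. So $r_u=e_u$ for all
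  $u\in Q\bA$, by induction on $u$. Dually, $o_v=m_v$ for all $v\in\bA T$.
  The four families in question are therefore those of the two
  factorizations. Finally, $o_tr_u=m_te_u=\Lang(ut)$ for $u\in Q\bA$ and
  $t\in T$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
  If a $Q$-reachable automaton $\Aut$ and a $T$-observable automaton $\Aut'$
  agree on $Q\bA T$, then there is exactly one morphism $\Aut\to\Aut'$.
\end{lemma}

\begin{proof}
  We have $o_vr_u=o'_vr'_u$ for $(u,v)\in Q\bA\times T$ and for
  $(u,v)\in Q\times\bA T$. So (Existence) gives two arrows
  $d_1,d_2\colon S\to S'$ with
  \begin{align*}
    d_1r_u&=r'_u\quad(u\in Q\bA), & o'_td_1&=o_t\quad(t\in T),\\
    d_2r_q&=r'_q\quad(q\in Q),    & o'_vd_2&=o_v\quad(v\in\bA T).
  \end{align*}
  By (Uniqueness) for the families $(r_q)_{q\in Q}$ and $(o'_t)_{t\in T}$,
  they are one and the same arrow $d$, and any morphism $\Aut\to\Aut'$
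  equals $d$. For $a\in A$, $q\in Q$ and $t\in T$,
  \[
    (d\delta_a)\,r_q=r'_{qa}=(\delta'_ad)\,r_q
    \qquad\text{and}\qquad
    o'_t\,(d\delta_a)=o_{at}=o'_t\,(\delta'_ad).
  \]
  Hence $d\delta_a=\delta'_ad$, again by (Uniqueness). As $dr_\eps=r'_\eps$
  and $o'_\eps d=o_\eps$, the arrow $d$ is a morphism.
\end{proof}

\begin{lemma}\label{lem:counter}
  Let $w$ be a counterexample for $\Hyp(Q,T)$, and let
  $Q'\supseteq Q\cup\{w\}$ be prefix-closed. Then $(Q',T)$ is not
  automatable.
\end{lemma}

\begin{proof}
  Otherwise, by Lemma~\ref{lem:hyp}, $\Hyp(Q',T)$ is $T$-observable and
  agrees with $\Lang$ on $Q\bA T$ and on $w$. Lemmas~\ref{lem:hyp}
  and~\ref{lem:compare} then give a morphism $\Hyp(Q,T)\to\Hyp(Q',T)$. So
  $\Hyp(Q,T)$ also agrees with $\Lang$ on $w$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:minimal}
  A $Q$-reachable and $T$-observable automaton $\Aut$ accepting $\Lang$ is
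  isomorphic to $\Min(\Lang)$.
\end{lemma}

\begin{proof}
  Lemma~\ref{lem:compare}, for $(Q,A^*)$ and for $(A^*,T)$, gives morphisms
  $\Aut\to\Min(\Lang)$ and $\Min(\Lang)\to\Aut$. By the same lemma, each of
  the two automata has exactly one endomorphism. So both composites are
  identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Every pass through the \textbf{while} loop makes a repair. By
  Lemma~\ref{lem:counter}, every counterexample is followed by such a pass.
  By Proposition~\ref{prop:repairs}, the run is therefore finite. Its output
  accepts $\Lang$, since the teacher confirmed it, and is isomorphic to
  $\Min(\Lang)$ by Lemmas~\ref{lem:hyp} and~\ref{lem:minimal}.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

The proof separates the roles of the hypotheses: noetherianity limits the
number of repairs, and everything else follows from diagonal fill-ins. In
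particular, two facts hold for every run, whether or not the target is
noetherian. By Lemma~\ref{lem:counter}, the set $T$ grows strictly between
any two equivalence queries. By Lemmas~\ref{lem:hyp} and~\ref{lem:minimal},
every hypothesis is the minimal automaton of the language it accepts.

Lemma~\ref{lem:compare} relies on the symmetry between prefixes and
suffixes. It would be interesting to find an equally short statement for
trees, where suffixes become contexts and this symmetry is lost.

\begin{thebibliography}{99}\small

\bibitem{AHS} J.~Ad\'amek, H.~Herrlich and G.~E.~Strecker.
  \emph{Abstract and Concrete Categories}. Wiley, 1990.

\bibitem{Angluin} D.~Angluin. Learning regular sets from queries and
  counterexamples. \emph{Information and Computation} 75(2):87--106, 1987.

\bibitem{Aristote} Q.~Aristote. Active learning of deterministic transducers
  with outputs in arbitrary monoids. \emph{Logical Methods in Computer
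  Science} 21(4), 2025. arXiv:2410.01590.

\bibitem{AGPS} Q.~Aristote, S.~van Gool, D.~Petri\c{s}an and
  M.~Shirmohammadi. Learning weighted automata over number rings, concretely
  and categorically. \emph{LICS}, 2025. arXiv:2504.16596.

\bibitem{AP} Q.~Aristote and D.~Petri\c{s}an. Learning bottom-up tree
  automata valued in monoidal categories. 2026.

\bibitem{Chow} T.~S.~Chow. Testing software design modeled by finite-state
  machines. \emph{IEEE Transactions on Software Engineering}
  4(3):178--187, 1978.

\bibitem{CP} T.~Colcombet and D.~Petri\c{s}an. Automata minimization: a
  functorial approach. \emph{Logical Methods in Computer Science} 16(1),
  2020. arXiv:1712.07121.

\bibitem{CPS} T.~Colcombet, D.~Petri\c{s}an and R.~Stabile. Learning
  automata and transducers: a categorical approach. \emph{CSL}, 2021.
  Version with appendices: arXiv:2010.13675.

\bibitem{Trees} G.~van Heerdt, T.~Kapp\'e, J.~Rot, M.~Sammartino and
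  A.~Silva. A categorical framework for learning generalised tree automata.
  \emph{CMCS}, 2022. arXiv:2001.05786.

\bibitem{CALF} G.~van Heerdt, M.~Sammartino and A.~Silva. CALF: categorical
  automata learning framework. \emph{CSL}, 2017. arXiv:1704.05676.

\bibitem{KKMR} B.~Kocsis, R.~Koenders, J.~Moerman and J.~Rot. Complete test
  suites for effectful automata. arXiv:2611.26535, 2026.

\bibitem{KR} B.~Kocsis and J.~Rot. Complete test suites for automata in
  monoidal closed categories. \emph{FoSSaCS}, 2025.

\bibitem{Tether} A.~J.~Tether. Construction of minimal linear state-variable
  models from finite input-output data. \emph{IEEE Transactions on Automatic
  Control} 15(4), 1970.

\bibitem{US} H.~Urbat and L.~Schr\"oder. Automata learning: an algebraic
  approach. \emph{LICS}, 2020. arXiv:1911.00874.

\bibitem{Vasilevskii} M.~P.~Vasilevskii. Failure diagnosis of automata.
  \emph{Cybernetics} 9:653--665, 1973.

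\end{thebibliography}

\appendix

\section{Missing details from Section~\ref{sec:alg}}\label{app:bi}

We check that \eqref{eq:amin} describes the minimal biautomaton from which
\cite{CPS} defines the algorithm. Unfolding the definition given there, a
\emph{$(Q,T)$-biautomaton} consists of arrows $x_q\colon X\to B_1$,
$b_a\colon B_1\to B_2$ and $y_t\colon B_2\to Y$, for $q\in Q$, $a\in\bA$ and
$t\in T$, such that
\[
  b_ax_q=b_\eps x_{qa}\ \text{ if }qa\in Q,\qquad
  y_tb_a=y_{at}b_\eps\ \text{ if }at\in T,\qquad
  y_tb_ax_q=\Lang(qat).
\]
A morphism is a pair of arrows $(f_1,f_2)$ commuting with these data. The
minimal biautomaton is defined as the componentwise factorization of the
morphism from the initial biautomaton to the final one.

Write $j$ for coproduct injections and $\pi$ for projections. The initial
biautomaton has $B_1=\coprod_QX$ and $B_2=\coprod_{Q\bA}X$, with $x_q=j_q$,
$b_aj_q=j_{qa}$ and $y_tj_u=\Lang(ut)$. Indeed, a morphism from it to
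another biautomaton $(x',b',y')$ must satisfy $f_1j_q=x'_q$ and
$f_2j_{qa}=b'_ax'_q$. The first axiom makes $f_2$ well defined, and the third
makes $(f_1,f_2)$ a morphism. Dually, the final biautomaton has
$B_1=\prod_{\bA T}Y$ and $B_2=\prod_TY$, with $y_t=\pi_t$,
$\pi_tb_a=\pi_{at}$ and $\pi_vx_q=\Lang(qv)$.

The two components of the morphism between them thus have entries
$\Lang(uv)$, indexed by $Q\times\bA T$ and by $Q\bA\times T$. Factorizing
them gives $B_1=F_{Q,\bA T}$ and $B_2=F_{Q\bA,T}$, with $x_q=e_q$ and
$y_t=m_t$. That both halves of the factorization commute with $b_a$ is
exactly \eqref{eq:amin}, so $b_a=\amin$.

\section{The optimized algorithm}\label{app:opt}

A second theorem of~\cite{CPS} concerns a variant in which each repair adds
a single word. Line~4 adds to $Q$ some $u\in QA$ for which
$F_{Q,T}\to F_{Q\cup\{u\},T}$ is not invertible. Line~5, tested on the
current pair, adds to $T$ some $v\in AT$ for which
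$F_{Q,T\cup\{v\}}\to F_{Q,T}$ is not invertible.

\begin{theorem}[\cite{CPS}]
  Such words always exist, and Theorem~\ref{thm:main} holds for this
  variant.
\end{theorem}

\begin{proof}
  We treat line~4, line~5 being dual. Suppose that
  $k_u\colon F_{Q,T}\to F_{Q\cup\{u\},T}$ is invertible for every $u\in QA$.
  It is then invertible for every $u\in Q\bA$, and we put
  $g_u=k_u^{-1}e_u$. We have $m_tg_u=\Lang(ut)$ for $t\in T$, and $g_q=e_q$
  for $q\in Q$. The canonical arrow $k\colon F_{Q,T}\to F_{Q\bA,T}$ factors
  through each $k_u$, so $kg_u=e_u$. (Existence) gives
  $s\colon F_{Q\bA,T}\to F_{Q,T}$ with $se_u=g_u$ and $m_ts=m_t$. By
  (Uniqueness), $sk$ and $ks$ are identities. Hence $\emin$, which is the
  composite of $F_{Q,\bA T}\twoheadrightarrow F_{Q,T}$ and $k$, lies in
  $\E$. So a suitable word exists whenever $\emin\notin\E$.

  For the chosen word $u$, the arrow $k_u$ is in $\M$ and is not invertible,
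  so it is not in $\E$. The proof of Proposition~\ref{prop:repairs} now
  applies with $Q'=Q\cup\{u\}$ and $T'=T$. The rest of
  Section~\ref{sec:proof} is unchanged.
\end{proof}

\end{document}
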